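\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Quenched heterogeneities and the cost of temperature chaos at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SK model in which each spin is multiplied by a bounded quenched weight. When the weights take infinitely many values we prove that, for any two different temperatures, an overlap $q$ between the two systems costs a free energy of at least $cq^2$ per spin. We compute the exact coefficient of $q^2$ at small overlap from the two single-temperature Parisi solutions. For finitely many values the same expression is a lower bound whenever a cross-replicon eigenvalue is positive. Near $T_c$ we recover the $q^2|\Delta T|^3$ law found with replicas, with a constant larger by a factor $\sqrt2$.
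\end{abstract}

\section{Introduction}

The equilibrium states of a spin glass are expected to change completely under any change of temperature \cite{BM}. In mean-field theory this chaos is measured by the free energy $\Delta F(q)$ needed to keep two copies of one sample, at different temperatures, at overlap $q$ \cite{Kondor,FN}. In the Sherrington-Kirkpatrick (SK) model the replica method gives a very small cost, of order $|q|^7\Delta T^2$ \cite{RC}. Parisi and Rizzo found larger costs in diluted models and attributed them to local heterogeneity \cite{PR}. Barucca, Parisi and Rizzo \cite{BPR} tested this idea on the weighted SK model (WSK), in which every spin carries a quenched weight. From a quartic replica expansion near $T_c$ they obtained $\Delta F\simeq A|q|^3\Delta\tau^2$ for $|q|\gg\Delta\tau$ and $\Delta F\simeq Bq^2\Delta\tau^3$ for $|q|\ll\Delta\tau$, where $\Delta\tau$ is the difference of the reduced temperatures. That calculation is not rigorous, and it says nothing about large overlaps or low temperatures.

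On the rigorous side, temperature chaos was proved for generic even $p$-spin models \cite{Pan16} and for a class of spherical models \cite{BSZ}. Aronow and Lopatto \cite{AL} recently proved it for the zero-field SK model at every pair of temperatures, in the sense that the overlap tends to zero. We know of no rigorous result on chaos in the WSK model.

In this paper we determine the cost of chaos in the WSK model at arbitrary temperatures. For every bounded weight distribution with infinite support and every $\beta_1\ne\beta_2$ we prove
\begin{equation*}
\Delta F(q)\ge cq^2\quad\text{for all }q,\qquad\quad \lim_{q\to0}\frac{\Delta F(q)}{q^2}=\frac{\beta_1\beta_2}{2\Sigma},
\end{equation*}
where $c>0$ and $\Sigma$ is the explicit quantity (\ref{Sigma}). Thus every non-zero overlap is exponentially unlikely, and the enhancement predicted near $T_c$ holds in the whole spin glass phase.

The proof uses the weights as probes. If a non-zero overlap had no cost, the constrained pair and the free pair would respond equally to the addition of a site of any weight. Very light sites then give a relation between overlap moments that is incompatible with the one given by the energy. The idea of obtaining chaos from two incompatible moment relations is due to Chen and Panchenko \cite{CP}, who took them from interactions of different orders.

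We rely on the Parisi formula for vector spins \cite{Pan18,CM}. We also use a convexity theorem of Pei \cite{Pei}, which is related to Lopatto's proof of full replica symmetry breaking \cite{Lop}. Pei's paper is a preprint, and that theorem rests on an inequality from another unrefereed preprint. We need it for the behaviour as $q\to0$, but not for the statement that $\Delta F(q)>0$ when $q\neq0$.

We first write the variational formula for two coupled systems and describe its solution at one temperature. We then expand it around the decoupled solution and prove the main result. Three technical arguments are left to the Appendix.

\section{Weights and site types}

Let the weights $w_i\ge0$ be i.i.d.\ with a compactly supported law $\rho\neq\delta_0$, and put $m_k=\int w^kd\rho$. With standard Gaussian couplings and spins $S_i=\pm1$, the Hamiltonian and the overlap of two configurations are
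\begin{equation*}
H(S)=-\frac1{\sqrt N}\sum_{i<k}J_{ik}w_iw_kS_iS_k,\qquad R=\frac1N\sum_iw_i^2S_i^{(1)}S_i^{(2)} .
\end{equation*}
We write $\av{\cdot}_N$ for the product of the Gibbs measures at $\beta_1,\beta_2>0$ with the same $J$ and $w$. In terms of $\sigma_i=w_i(\sqrt{\beta_1}S_i^{(1)},\sqrt{\beta_2}S_i^{(2)})$, its exponent is $\mathcal H=N^{-1/2}\sum_{i<k}J_{ik}\,\sigma_i\cdot\sigma_k$.

It will be useful to allow other sites in the same $\mathcal H$. A \emph{type} $\theta$ is a law $P_\theta$ for the pair $\sigma=(\sigma_1,\sigma_2)$, of one of two kinds:
\begin{itemize}
\item \emph{Ising}, with independent equiprobable values $\sigma_j=\pm u_j$, where $u\in[0,\infty)^2$;
\item \emph{frozen}, with $\sigma=u\in\mathbb R^2$.
\end{itemize}
A finite, compactly supported measure $\nu$ on types describes a system with asymptotically $N\nu(d\theta)$ sites of type $\theta$. The WSK model corresponds to the image $\nu_0$ of $\rho$ on the ray of Ising types $u=w(\sqrt{\beta_1},\sqrt{\beta_2})$.

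The matrix $M=N^{-1}\sum_i\sigma_i\sigma_i^T$ has constant diagonal. Its off-diagonal entry is denoted by $r$, so that $r=\sqrt{\beta_1\beta_2}\,R$ for $\nu_0$. With $|\cdot|$ the Frobenius norm, define
\begin{equation*}
G(\lambda)=\lim_{N}\frac1N\,\E\log\int\exp\Big(\mathcal H-\frac N4|M|^2+N\lambda r\Big)\prod_idP_{\theta_i}.
\end{equation*}
Let $G_1,G_2$ be the same quantities for each component alone. Since all types are product laws,
\begin{equation}\label{Ghat}
\hat G(\lambda):=G(\lambda)-G_1-G_2=\lim_N\frac1N\log\av{e^{N(\lambda r-r^2/2)}}_N\le\frac{\lambda^2}2 .
\end{equation}
The limit holds almost surely, by Gaussian concentration.

A \emph{path} is a right-continuous map from $[0,1)$ to positive semidefinite matrices, non-decreasing in the matrix order. We write
\begin{equation*}
\pi(x)=\begin{pmatrix}a_1(x)&p(x)\\ p(x)&a_2(x)\end{pmatrix},
\end{equation*}
and values at $x=1$ are left limits. Let $\mathfrak R$ be a Ruelle cascade whose overlap $\alpha\wedge\alpha'$ is uniform on $[0,1]$, and let $h(\alpha)\in\mathbb R^2$ be Gaussian with covariance $\pi(\alpha\wedge\alpha')$. Put
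\begin{equation*}
\psi_\theta(\pi,\lambda)=\E\log\iint e^{\sigma\cdot h(\alpha)-\frac12\sigma\cdot\pi(1)\sigma+\lambda\sigma_1\sigma_2}\,dP_\theta(\sigma)\,d\mathfrak R(\alpha).
\end{equation*}
Let $\av{\cdot}_\theta$ be the corresponding Gibbs average. Let $\Gamma_\theta(x)$ be the mean of $\sigma\sigma'^T$ for two replicas under $\E\av{\cdot}_\theta$, given $\alpha\wedge\alpha'=x$. By \cite[Section 5]{CM}, $\psi_\theta$ is Lipschitz in $L^1$ and differentiable on square-integrable paths with gradient $-\frac12\Gamma_\theta$. Moreover $\Gamma_\theta$ is itself a path, with a bound depending only on $\theta$.

The Parisi formula (Appendix A1) reads
\begin{equation}\label{parisi}
G(\lambda)=\inf_\pi\cP(\pi,\lambda),\qquad \cP(\pi,\lambda)=\int\psi_\theta(\pi,\lambda)\,d\nu+\frac14\int_0^1|\pi|^2dx .
\end{equation}
Likewise $G_j=\inf\cP_j$ over scalar paths. On diagonal paths $\cP(\pi,0)=\cP_1(a_1)+\cP_2(a_2)$.

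Sublevel sets of $\cP$ are bounded in $L^2$, hence compact in $L^1$ by monotonicity, so minimizers exist. Put $\Gamma=\int\Gamma_\theta\,d\nu$. The derivative of $\cP$ along the segment from $\pi$ to $\Gamma$ is $-\frac12\|\pi-\Gamma\|_2^2$. Every minimizer therefore satisfies
\begin{equation}\label{self}
\pi=\Gamma ,
\end{equation}
and minimizers are uniformly bounded. Finally, $G$ is convex and is an infimum of functions with bounded second derivative in $\lambda$. As observed in \cite{HBC}, it is therefore differentiable, and at every minimizer
\begin{equation}\label{Gprime}
G'(\lambda)=\int\E\av{\sigma_1\sigma_2}_\theta\,d\nu .
\end{equation}

\section{The weighted SK model at one temperature}

\subsection{Parisi solution}

Consider one component of a system of Ising types, and write $u$ for $u_j$, which we assume is not $\nu$-a.e.\ zero. A bounded scalar path is the quantile function of a probability measure $\mu$; let $\zeta(s)=\mu([0,s])$. For any $s_{\max}$ above the support, solve
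\begin{equation*}
\partial_s\Phi_u=-\tfrac12\big(\Phi_u''+\zeta\,\Phi_u'^2\big),\qquad\Phi_u(s_{\max},y)=\log\cosh uy ,
\end{equation*}
and let $dY=\zeta\,\Phi_u'(s,Y)\,ds+dW$ with $Y_0=0$. Primes on $\Phi_u$ are $y$-derivatives. They do not depend on $s_{\max}$, and they are bounded and continuous in $(s,y,u,\mu)$ \cite{ACprop}. Put $c_u(s)=\E\,\Phi_u'(s,Y_s)^2$ and $c=\int c_u\,d\nu$. Then $\Gamma_u(x)=c_u(a(x))$ for the path $a$, and It\^o's formula gives
\begin{equation}\label{ito}
c_u'=\E\,\Phi_u''^2,\qquad c_u''=\E\big(\Phi_u'''^2-2\zeta\,\Phi_u''^3\big),\qquad \frac{d}{ds}\E\,\Phi_u''=-\zeta\,c_u' .
\end{equation}

Up to a constant, $\cP_j=\int\Phi_u(0,0)\,d\nu-\frac12\int s\zeta\,ds$. After rescaling, each $\Phi_u$ solves the Parisi equation of the SK model at inverse temperature $u\sqrt{s_{\max}}$, with the same $\mu$ for all $u$. Hence $\cP_j$ is strictly convex in $\mu$ \cite{ACunique} and has a unique minimizer. We call its path $Q_j$ and set $\pi^0={\rm diag}(Q_1,Q_2)$. The first variation in $\mu$ is the $\nu$-average of the usual one \cite{Chen17}. It shows that the minimizer is carried by the minimum points of $s\mapsto\int_s^{s_{\max}}(c(t)-t)\,dt$, so that
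\begin{equation}\label{contact}
c(s)=s,\qquad c'(s)\le1\qquad\text{for }s\in{\rm supp}\,\mu .
\end{equation}

We use the following result \cite[Theorem 6(a)]{Pei}. \emph{For any $\mu$ and any $u>0$, the function $c_u'$ is strictly convex on every open interval where $\zeta$ is constant and positive.}

\begin{lemma}\label{structure}
The support of the minimizer is an interval $[0,q_*]$, and $c(s)<s$ for $s>q_*$. In particular $Q_j$ is continuous and $Q_j(0)=0$. For the WSK model, $q_*>0$ exactly when $\beta>\beta_c=m_4^{-1/2}$.
\end{lemma}

\begin{proof}
Where $\zeta=0$, the function $c'$ is strictly increasing by (\ref{ito}). If the support began at $s_0>0$, we would have $c'<1$ on $(0,s_0)$. This contradicts $c(0)=0$ and $c(s_0)=s_0$, so $Q_j(0)=0$. This step does not use \cite{Pei}.

In a gap of the support $c'$ is strictly convex and at most 1 at both ends, which again contradicts (\ref{contact}). On $(q_*,\infty)$ it is strictly convex, non-negative and integrable. It therefore decreases strictly from $c'(q_*)\le1$.

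If $q_*=0$, then $\beta^2m_4=c'(0)\le1$. If $q_*>0$, then $\Phi_u''(0,0)<u^2$ for $u>0$, and $1=c'(0)<\beta^2m_4$.
\end{proof}

\subsection{Susceptibilities and cross replicon}

We now take $\nu=\nu_0$. Given scalar paths $a_1,a_2$, let $\gamma_j(x,w)$ be $\Gamma_u(x)$ for the path $a_j$ and $u=\sqrt{\beta_j}\,w$. By (\ref{ito}), the mean of $\Phi_u''$ at time $a_j(x)$ is
\begin{equation}\label{chi}
\chi_j(x,w)=\beta_jw^2-x\gamma_j(x,w)-\int_x^1\gamma_j(y,w)\,dy ,
\end{equation}
which is positive for $w>0$. It is the susceptibility of a site of weight $w$ at level $x$ of the tree of states. Define
\begin{equation}\label{Ll}
\begin{aligned}
\Lambda(x)&=\int\chi_1\chi_2\,d\rho,\qquad D(x)=1-\Lambda(x),\\
\ell(x)&=\int\Big(\gamma_1\chi_2+\chi_1\gamma_2+x\gamma_1\gamma_2-\int_0^x\gamma_1\gamma_2\,dy\Big)d\rho ,
\end{aligned}
\end{equation}
with $\ell(0-)=0$. In replica language $\Lambda$ is the spectrum \cite{MP} of a hierarchical matrix with off-diagonal entries $\ell$.

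Unless other paths are specified, these symbols refer to $a_j=Q_j$. In that case they are continuous, $\ell(0)=0$, and
\begin{equation}\label{dl}
d\ell=\int(\chi_2\,d\gamma_1+\chi_1\,d\gamma_2)\,d\rho,\qquad D(x)=\varepsilon+\int_0^xy\,d\ell(y),
\end{equation}
where $\varepsilon=D(0)$. We call $\varepsilon$ the cross replicon. By (\ref{contact}) at $s=0$ we have $\int\chi_j(0,w)^2d\rho\le1$, with equality below $T_c$. Hence
\begin{equation}\label{eps}
\varepsilon\ge\frac12\int\big(\chi_1(0,w)-\chi_2(0,w)\big)^2d\rho ,
\end{equation}
with equality when both temperatures are below $T_c$. For equal weights, $\chi_j(0,w)=1$ throughout the spin glass phase and $\varepsilon=0$. For unequal weights the marginality condition fixes only the norm of $\chi_j(0,\cdot)$, and its shape can change with temperature.

\begin{lemma}\label{epspos}
If $\rho$ has infinite support and $\beta_1\ne\beta_2$, then $\varepsilon>0$.
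\end{lemma}

\begin{proof}
The function $f(w)=\chi_1(0,w)-\chi_2(0,w)$ is real analytic for $w>0$ (Appendix A3). Since $\gamma_j=O(w^4)$, equation (\ref{chi}) gives $f(w)=(\beta_1-\beta_2)w^2+O(w^4)$. So $f$ has finitely many zeros in any bounded interval, and (\ref{eps}) is positive.
\end{proof}

When $\varepsilon>0$ we set
\begin{equation}\label{Sigma}
\Sigma=\frac{\Lambda(1)}{D(1)}+\int_0^1\frac{d\ell(x)}{D(x)^2}\in(0,\infty).
\end{equation}

\section{Free energy expansion near the decoupled solution}

The small parameter of our expansion is the coupling between the two systems, so the temperatures remain arbitrary. For a bounded path put
\begin{equation*}
n=\|p\|_\infty+|\lambda|,\qquad U(x)=\lambda-\int_x^1p\,dy .
\end{equation*}
The next lemma is proved in Appendix A2. Its constants are uniform over bounded paths, bounded types and bounded $\lambda$.

\begin{lemma}\label{response}
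(a) If $\Gamma_\theta$ and $\tilde\Gamma_\theta$ correspond to $(\pi,\lambda)$ and $(\tilde\pi,\tilde\lambda)$, then for every $x$
\begin{equation*}
|\Gamma_\theta(x)-\tilde\Gamma_\theta(x)|\le C\big(|\pi(x)-\tilde\pi(x)|+\|\pi-\tilde\pi\|_1+|\lambda-\tilde\lambda|\big).
\end{equation*}
(b) For $\nu=\nu_0$, with $\Lambda$ and $\ell$ built from the diagonal entries of $\pi$,
\begin{align*}
\Gamma_{12}(x)&=\Lambda(x)p(x)+\int_{[0,x]}U\,d\ell+O(n^2),\\
\partial_\lambda\cP&=\Lambda(1)\lambda+\int U\,d\ell+O(n^2).
\end{align*}
(c) For an Ising type $u$,
\begin{equation*}
\psi_u(\pi,\lambda)=-\frac{u_1^4}4\int a_1^2-\frac{u_2^4}4\int a_2^2+\frac{u_1^2u_2^2}2\Big(\lambda^2-\int p^2\Big)+O(|u|^6).
\end{equation*}
\end{lemma}

Multiply $p$ and $\lambda$ by $t\in[0,1]$; the result is still a path. The $t$-derivative of $\cP$ is $\int(tp-\Gamma_{12})\,p\,dx+\lambda\,\partial_\lambda\cP$. We insert (b), use
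\begin{equation*}
\int_0^1p(x)\int_{[0,x]}U\,d\ell\,dx=\int U(\lambda-U)\,d\ell ,
\end{equation*}
and integrate over $t$. This gives
\begin{equation}\label{expansion}
\begin{aligned}
\cP(\pi,\lambda)&=\cP_1(a_1)+\cP_2(a_2)+\tfrac12\cA_{a_1,a_2}(p,\lambda)+O(n^3),\\
\cA_{a_1,a_2}(p,\lambda)&=\int Dp^2dx+\int U^2d\ell+\Lambda(1)\lambda^2 .
\end{aligned}
\end{equation}
Write $\cA$ for the form with $a_j=Q_j$. Part (a) and an integration by parts show that
\begin{equation}\label{Acont}
|\cA_{a_1,a_2}-\cA|\le Cn^2\max_j\|a_j-Q_j\|_\infty .
\end{equation}

If $\varepsilon>0$, then $\cA$ is strictly convex in $p$ and $\cA\ge\varepsilon\|p\|_2^2$. Its stationarity equation is $Dp=\int_0^xU\,d\ell$. To solve it, put
\begin{equation*}
p_0(x)=\int_0^x\frac{d\ell}{D^2},\qquad U_0(x)=\frac1{D(x)}+xp_0(x).
\end{equation*}
From $dD=x\,d\ell$ we get $dU_0=p_0\,dx$ and $d(Dp_0)=U_0\,d\ell$. Also $U_0(1)=1+\Sigma$. The minimizer is therefore $p=\lambda p_0/(1+\Sigma)$. There $\cA=\Lambda(1)\lambda^2+\lambda\int U\,d\ell=\Lambda(1)\lambda^2+\lambda D(1)p(1)$, that is,
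\begin{equation}\label{g}
\min_p\cA(p,\lambda)=g\lambda^2,\qquad g=\frac{\Sigma}{1+\Sigma}.
\end{equation}

\section{Temperature chaos}

\subsection{The two-temperature rate function}

Since $\hat G$ is differentiable, the G\"artner-Ellis theorem applies to the measure $\av{\cdot}_N$ tilted by $e^{-Nr^2/2}$. Removing the tilt, $r$ satisfies under $\av{\cdot}_N$, almost surely, a large deviation principle with rate
\begin{equation}\label{rate}
I(r)=\sup_\lambda\big(\lambda r-\hat G(\lambda)\big)-\frac{r^2}2 .
\end{equation}
This holds for any $\nu$. For the WSK model, the free energy shift is the rate function of $R$:
\begin{equation*}
\Delta F(q)=I\big(\sqrt{\beta_1\beta_2}\,q\big).
\end{equation*}

\begin{theorem}\label{main}
Let the weights be bounded and let $\beta_1\neq\beta_2$.

(i) If $\varepsilon>0$, then $\Delta F(q)\ge\beta_1\beta_2\,q^2/(2\Sigma)-O(|q|^3)$ as $q\to0$.

(ii) If $\rho$ has infinite support, then $\varepsilon>0$, there is $c>0$ such that $\Delta F(q)\ge cq^2$ for all $q$, and
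\begin{equation}\label{curv}
\lim_{q\to0}\frac{\Delta F(q)}{q^2}=\frac{\beta_1\beta_2}{2\Sigma}.
\end{equation}
\end{theorem}

\subsection{Chaos in the weighted model}

In this subsection $\beta_1\neq\beta_2$. The measure $\nu$ is any measure on Ising types whose support contains infinitely many points of the ray $w(\sqrt{\beta_1},\sqrt{\beta_2})$. For a minimizer $\pi$ of $\cP(\cdot,\lambda)$ and any type $\theta$, define
\begin{equation*}
\Delta_\pi(\theta)=\psi_\theta(\pi^0,0)-\psi_\theta(\pi,\lambda).
\end{equation*}
This compares the effect of one added site on the free pair and on the coupled pair. The minimizers form a compact set $\mathcal K\subset L^1$. We do not assume that it is a single point.

\begin{lemma}\label{rigid}
Suppose $\lambda G'(\lambda)=\lambda^2$. Let ${\bf E}$ denote the mean under a probability measure on $\mathcal K$. Suppose that $\Delta={\bf E}\Delta_\pi$ has constant sign on Ising types and vanishes on ${\rm supp}\,\nu$. Then
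\begin{equation*}
{\bf E}\int p^2=\lambda^2,\qquad{\bf E}\int a_j^2=\int Q_j^2\quad(j=1,2).
\end{equation*}
\end{lemma}

\begin{proof}
Multiplying $u_1$ by $t$ is the same as multiplying $a_1$ by $t^2$ and both $p$ and $\lambda$ by $t$. Hence
\begin{equation*}
u_1\partial_{u_1}\psi_u=\lambda\,\E\av{\sigma_1\sigma_2}_u-\int\big(a_1\Gamma_{u,11}+p\,\Gamma_{u,12}\big)dx .
\end{equation*}
By (\ref{self}) and (\ref{Gprime}), the $\nu$-integral of this is $\lambda^2-\int(a_1^2+p^2)$. For $(\pi^0,0)$ it is $-\int Q_1^2$. Each point of ${\rm supp}\,\nu$ is an extremum of $\Delta$, so $u_j\partial_{u_j}\Delta=0$ there. Integrating, we obtain the energy relation
\begin{equation*}
{\bf E}\int a_j^2-\int Q_j^2=\lambda^2-{\bf E}\int p^2=:e\qquad(j=1,2).
\end{equation*}
Lemma \ref{response}(c) now gives $\Delta(u)=\frac e4(u_1^2-u_2^2)^2+O(|u|^6)$. On the ray this reads
\begin{equation*}
\Delta\big(w\sqrt{\beta_1},w\sqrt{\beta_2}\big)=\frac e4(\beta_1-\beta_2)^2w^4+O(w^6).
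\end{equation*}
The left side is real analytic for $w>0$ (Appendix A3) and has infinitely many zeros in a bounded interval. Either the zeros accumulate at $0$, or the function vanishes identically. In both cases $e=0$.
\end{proof}

\begin{proposition}\label{chaos}
The only zero of $I$ is $r=0$, and $\hat G(0)=0$. The only minimizer of $\cP(\cdot,0)$ is $\pi^0$.
\end{proposition}

\begin{proof}
Call $\eta=\eta_+-k\nu$ a \emph{direction} if $k\ge0$ and $\eta_+$ is a positive measure on finitely many types. Then $\nu_\delta=\nu+\delta\eta$ is a positive measure for small $\delta>0$.

\emph{Step 1: an inequality for all types.} Suppose $I(\lambda)=0$. By (\ref{rate}) and (\ref{Ghat}), $\hat G(\lambda)=\lambda^2/2$. So $\lambda$ maximizes $\hat G(t)-t^2/2$, and $G'(\lambda)=\lambda$. Apply (\ref{Ghat}) to $\nu_\delta$, and bound $G_j(\nu_\delta)$ with the trial path $Q_j$:
\begin{equation*}
G(\lambda;\nu_\delta)\le G(\lambda;\nu)+\delta\int\psi_\theta(\pi^0,0)\,d\eta .
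\end{equation*}
If $\pi_\delta$ is a minimizer for $\nu_\delta$, this says
\begin{equation*}
0\le\cP(\pi_\delta,\lambda;\nu)-G(\lambda;\nu)\le\delta\int\big(\psi_\theta(\pi^0,0)-\psi_\theta(\pi_\delta,\lambda)\big)d\eta .
\end{equation*}
A limit point $\pi$ of $\pi_\delta$ therefore belongs to $\mathcal K$ and satisfies $\int\Delta_\pi\,d\eta\ge0$.

Thus the functions $\pi\mapsto\int\Delta_\pi\,d\eta$ form a convex cone in $C(\mathcal K)$ that contains no strictly negative function. By the Hahn-Banach theorem there is one probability measure on $\mathcal K$ for which $\int\Delta\,d\eta\ge0$ in every direction. Hence $\Delta\ge0$ on all types. Taking $\eta=-\nu$ shows that $\Delta=0$ on ${\rm supp}\,\nu$, so Lemma \ref{rigid} applies.

\emph{Step 2: the overlap is zero.} Integrate the inequality $\Delta(u_1,0)\ge0$ against $\nu$ and use ${\bf E}\int a_1^2=\int Q_1^2$. This gives ${\bf E}\,\cP_1(a_1)\le\cP_1(Q_1)$, so $a_1=Q_1$ almost surely by uniqueness. In the same way $a_2=Q_2$.

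For a frozen type, $\psi_u=\lambda u_1u_2-\frac12\int u\cdot\pi u\,dx$. Therefore
\begin{equation*}
\Delta(u)=u_1u_2\Big({\bf E}\int p-\lambda\Big).
\end{equation*}
This is non-negative for both signs of $u_1u_2$, so ${\bf E}\int p=\lambda$. Together with ${\bf E}\int p^2=\lambda^2$, it forces $p\equiv\lambda$. But $p(x)^2\le Q_1(x)Q_2(x)\to0$ as $x\to0$. Hence $\lambda=0$. The rate function $I$ must have a zero, so $I(0)=0$ and $\hat G(0)=0$.

\emph{Step 3: uniqueness at $\lambda=0$.} If $\eta_+$ charges only Ising types, Step 2 also applies to $\nu_\delta$. Since the scalar minimizers are unique, we get
\begin{equation*}
G(0;\nu_\delta)=G_1(\nu_\delta)+G_2(\nu_\delta)=G(0;\nu)+\delta\int\psi_\theta(\pi^0,0)\,d\eta+o(\delta).
\end{equation*}
For any minimizer $\pi$ of $\cP(\cdot,0;\nu)$, the left side is at most $G(0;\nu)+\delta\int\psi_\theta(\pi,0)\,d\eta$. So $\int\Delta_\pi\,d\eta\le0$. This means that $\Delta_\pi\le0$ on Ising types, with equality on ${\rm supp}\,\nu$. Lemma \ref{rigid}, for the point mass at $\pi$, gives $p=0$. Then $\pi=\pi^0$.
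\end{proof}

The unweighted overlap $R_0=N^{-1}\sum_iS_i^{(1)}S_i^{(2)}$ is chaotic as well. Add $tS^{(1)}S^{(2)}$ to the one-site exponent and evaluate (\ref{parisi}) at $\pi^0$ with $\lambda=0$. The result is even in $t$, with second derivative at most 1, so $\av{e^{N(tR_0-r^2/2)}}_N\le e^{Nt^2/2+o(N)}$. For $t>0$ it follows that
\begin{equation*}
\av{{\bf 1}_{|R_0|>t}}_N\le\av{{\bf 1}_{|r|>t/2}}_N+e^{-3Nt^2/8+o(N)},
\end{equation*}
and both terms are exponentially small.

\subsection{The cost of a small overlap}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $p=\lambda p_0/(1+\Sigma)$. Since $\int\gamma_j\,d\rho=Q_j$, equation (\ref{dl}) gives a constant $L$ such that $|dp|\le L|\lambda|\,d(Q_1+Q_2)$. Put $a_j=Q_j+L^2\lambda^2(Q_1+Q_2)$. On every interval the increments satisfy $\delta a_1\,\delta a_2\ge(\delta p)^2$, so these entries define a path.

The gradient of $\cP_j$ vanishes at $Q_j$ and is Lipschitz by Lemma \ref{response}(a). Hence $\cP_j(a_j)=G_j+O(\lambda^4)$. Equations (\ref{expansion})--(\ref{g}) yield
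\begin{equation}\label{upper}
\hat G(\lambda)\le\tfrac12g\lambda^2+O(|\lambda|^3).
\end{equation}
Choose $\lambda=r/g$ in (\ref{rate}) and use $1/g-1=1/\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Lemma \ref{epspos} gives $\varepsilon>0$. The function $\Delta F$ is lower semicontinuous, infinite outside a bounded interval, and positive away from $0$ by Proposition \ref{chaos}. With part (i), this proves $\Delta F\ge cq^2$. It remains to reverse (\ref{upper}). Let $\pi^\lambda$ be a minimizer at $\lambda$.

\emph{Step 1: $\pi^\lambda\to\pi^0$ uniformly as $\lambda\to0$.} Proposition \ref{chaos} and compactness give convergence in $L^1$. The paths are non-negative and monotone, and $\pi^0$ is continuous with $\pi^0(0)=0$. So the convergence is uniform on compact subsets of $[0,1)$.

To control the endpoint, let $s$ be the upper limit of the largest eigenvalue of $\pi^\lambda(1)-\pi^0(1)$. By monotonicity it suffices to show $s\le0$. Suppose $s>0$, pass to a subsequence attaining it, and fix $s'>s$. Choose $x<x'<1$, depending on $\lambda$, with $x\to1$ and $\pi^\lambda(x)-\pi^\lambda(1)\to0$. Replace the values of $\pi^\lambda$ and $\pi^0$ on $[x',1)$ by $\pi^0(1)+s'\,{\rm Id}$. For small $\lambda$ this gives two paths. Let $\hat\Gamma$ and $\check\Gamma$ be their respective functions $\Gamma$ at zero coupling. By (\ref{self}), Lemma \ref{response}(a) and the monotonicity of $\hat\Gamma$,
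\begin{equation*}
\pi^\lambda(x)=\hat\Gamma(x)+o(1)\le\hat\Gamma(x')+o(1)=\check\Gamma(x')+o(1).
\end{equation*}
The matrix $\check\Gamma(x')$ is diagonal. Its entries tend to $c_j(Q_j(1)+s')$, where $c_j$ is the function $c$ of system $j$. Letting $s'\downarrow s$ gives
\begin{equation*}
s\le\max_j\big[c_j(Q_j(1)+s)-Q_j(1)\big],
\end{equation*}
which contradicts Lemma \ref{structure}.

\emph{Step 2: the lower bound.} We now know that $n\to0$ and that the coefficients $\Lambda,\ell$ of $\pi^\lambda$ converge uniformly to those of $\pi^0$. So (\ref{self}) and Lemma \ref{response}(b) give, uniformly in $x$,
\begin{equation*}
D(x)p(x)=\int_0^xU\,d\ell+o(n).
\end{equation*}
Since $D\ge\varepsilon$, it follows that $n\le C(|\lambda|+\|p\|_2)$. The form $\cA$ dominates both $\varepsilon\|p\|_2^2$ and $g\lambda^2$, so $n^2\le C\cA(p,\lambda)$. Using $\cP_j(a_j)\ge G_j$ in (\ref{expansion}), together with (\ref{Acont}), we find
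\begin{equation*}
\hat G(\lambda)\ge\tfrac12\cA(p,\lambda)-o(n^2)\ge\big(\tfrac12-o(1)\big)g\lambda^2 .
\end{equation*}
Thus the convex function $\hat G$ equals $\frac12g\lambda^2+o(\lambda^2)$. Its Legendre transform is $r^2/(2g)+o(r^2)$, and (\ref{rate}) gives (\ref{curv}).
\end{proof}

\subsection{Close temperatures and the critical region}

We finally evaluate $\Sigma$ in two limits. At inverse temperature $\beta$, with $u=\sqrt\beta\,w$, put
\begin{equation*}
\omega=\int\Phi_u''(0,0)^3d\rho,\qquad\kappa=\int\Phi_u''''(0,0)^2d\rho,\qquad k=\frac\kappa{2\omega}.
\end{equation*}
These are positive, because $\Phi_u''''(0,0)<0$ for every $\mu$ and every $u>0$ \cite[Section 1.3]{Pei}. On $(0,q_*)$ we have $c''=0$, so (\ref{ito}) gives
\begin{equation*}
\zeta(s)=\frac{\int\E\,\Phi_u'''^2\,d\rho}{2\int\E\,\Phi_u''^3\,d\rho}.
\end{equation*}
Now $\Phi_u'''(s,y)=\Phi_u''''(s,0)\,y+O(|y|^3)$ and $Y_s=W_s+O(s)$. Also $c_u'(s)\to\Phi_u''(0,0)^2$ as $s\to0$. Consequently, when $\beta_j\to\beta$ and $s,Q_j\to0$ with $s<Q_j(1)$,
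\begin{equation}\label{root}
\zeta_j(s)\sim ks,\qquad d\ell\sim\omega\,(dQ_1+dQ_2).
\end{equation}

First let $\beta_1,\beta_2\to\beta>\beta_c$, with $\varepsilon>0$. Then $\varepsilon\to0$, by the equality case of (\ref{eps}). For small $x$, equations (\ref{dl}) and (\ref{root}) give $\ell\sim2\omega x/k$ and $D-\varepsilon\sim k\ell^2/(4\omega)$. Values of $x$ away from $0$ contribute $O(1)$ to $\Sigma$. Integrating in $\ell$, we obtain
\begin{equation}\label{threehalves}
\frac1{2\Sigma}\sim\frac{\sqrt{\kappa/2}}{\pi\,\omega}\;\varepsilon^{3/2},
\end{equation}
where, from here to the end of the section, $\pi$ is the usual constant. This is the form that the $q^2\Delta\tau^3$ law takes at an arbitrary point of the spin glass phase.

Next put $\tau_j=(1-T_j^2/T_c^2)/2$ and $\Delta\tau=\tau_2-\tau_1$. Let $0<\tau_1<\tau_2\to0$ with $\Delta\tau/\tau_2^2\to\infty$. Assume that
\begin{equation*}
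K=\frac{m_4m_8}{m_6^2}>1 .
\end{equation*}
By the Cauchy-Schwarz inequality, this means that the weights take at least two positive values.

Lemma \ref{structure} at $\beta_c$, together with $c(q_*)=q_*$ and continuity, shows that $q_*\to0$. So (\ref{root}) holds on the whole support, with $\omega=\beta_c^3m_6$ and $\kappa=4\beta_c^4m_8$. In particular $k/(2\omega)=K$, and $\int Q\,dx=q_*+O(q_*^2)$. For $s\le q_*$ we have $c_u(s)=u^4s+O(q_*^2)$, so
\begin{equation*}
\chi(0,w)=\beta w^2-\beta^2w^4q_*+O(q_*^2).
\end{equation*}
The condition $\int\chi(0,w)^2d\rho=1$ gives $\omega q_*=\tau+O(\tau^2)$. Therefore
\begin{equation*}
\chi(0,w)=\beta_cw^2+\tau\beta_c\Big(w^2-\frac{m_4}{m_6}w^4\Big)+O(\tau^2),\qquad\varepsilon\sim\frac{K-1}2\,\Delta\tau^2 .
\end{equation*}
With $z_j=\min(\omega x/k,\tau_j)$ we have, uniformly in $x$, $\ell\sim z_1+z_2$ and $D\sim\varepsilon+K(z_1^2+z_2^2)$. The term $\Lambda(1)/D(1)=O(\tau_2^{-2})$ is negligible, since the integral in (\ref{Sigma}) is at least of order $\tau_2^{-3}$. Hence
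\begin{equation}\label{critical}
\Sigma\sim\int_0^{\tau_1}\frac{2\,dz}{(\varepsilon+2Kz^2)^2}+\int_{\tau_1}^{\tau_2}\frac{dz}{(\varepsilon+K\tau_1^2+Kz^2)^2}.
\end{equation}
This covers every ratio $\tau_1/\tau_2$. If in addition $\Delta\tau\ll\tau_1$, the first integral dominates, and the coefficient in Theorem \ref{main} becomes
\begin{equation}\label{B}
\frac{\beta_1\beta_2}{2\Sigma}\sim\frac1{2\pi}\,\frac{\sqrt{m_8}}{\sqrt{m_4}\,m_6}\Big(\frac{m_4m_8}{m_6^2}-1\Big)^{3/2}\Delta\tau^3 .
\end{equation}
After the change of units $\tilde q=q/m_2$, this has the exponent and the dependence on the moments found in \cite{BPR}. The numerical factor is $1/(2\pi)$, whereas \cite{BPR} has $1/(2\sqrt2\,\pi)$. The smaller value is already excluded by part (i) of the theorem, which also covers bimodal weights. We have not located the origin of the difference in the replica calculation.

\section{Conclusions}

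We have shown that bounded weights with infinitely many values make the SK model chaotic at every pair of different temperatures, with a cost at least quadratic in the overlap. The exact coefficient at small overlap is determined by the susceptibilities of the two separate systems. It is controlled by the cross replicon $\varepsilon$, which below $T_c$ is half the squared distance between the two susceptibility profiles over the weights. This distance vanishes for equal weights. In this sense the link between heterogeneity and chaos proposed in \cite{PR,BPR} holds far from the critical point.

Some questions remain open. For weights with finitely many values we have proved only the local lower bound, and we have verified $\varepsilon>0$ for them only in the critical regime above. We have not derived the cubic law of \cite{BPR} for $|q|\gg\Delta\tau$. We have also not treated unbounded weights, for which (\ref{B}) suggests new exponents when $m_8$ diverges.

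\section*{Appendix}

\subsection*{A1. The variational formula}

Theorems 1.1 and 1.2 of \cite{CM} give the following, in our normalization. Consider $N'$ i.i.d.\ vector spins with a compactly supported law, and a Gaussian Hamiltonian with covariance $N'\xi$ of the overlap matrix, where $\xi$ is convex. Subtract half of the variance from the exponent. Then the free energy converges to
\begin{equation*}
\inf_{\mathfrak p}\Big\{\psi(\nabla\xi(\mathfrak p))+\frac12\int_0^1\big(\mathfrak p\cdot\nabla\xi(\mathfrak p)-\xi(\mathfrak p)\big)dx\Big\},
\end{equation*}
where $\mathfrak p$ runs over bounded matrix paths and $\psi$ is the one-spin cascade functional.

Let $\nu=L^{-1}\sum_{l=1}^{d}\delta_{\theta_l}$ with $L$ an integer, and let $N=LN'$. Group one site of each type $\theta_l$ into a spin in $\mathbb R^{2d}$, and absorb $e^{\lambda\sigma_1\sigma_2}$ into its law. Up to negligible diagonal couplings, $\mathcal H$ corresponds to
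\begin{equation*}
\xi(X)=\frac1{2L}\Big|\sum_lX_{ll}\Big|^2,
\end{equation*}
where $X_{ll}$ are the $2\times2$ diagonal blocks. This $\xi$ is convex. The matrix $\nabla\xi(\mathfrak p)$ is block diagonal, with all blocks equal to $\pi=L^{-1}\sum_l\mathfrak p_{ll}$, and every bounded path $\pi$ arises in this way. The integrand equals $L|\pi|^2/2$. The fields on different sites are independent, so the cascade recursion gives $\psi=\sum_l\psi_{\theta_l}$. Dividing by $L$ proves (\ref{parisi}) for such $\nu$.

By Gaussian interpolation, changing the parameters $u_i$ of the sites to $\tilde u_i$ changes the free energy by at most $CN^{-1}\sum_i|u_i-\tilde u_i|$. This includes adding or removing sites, since a site with $u=0$ contributes nothing. The right side of (\ref{parisi}) is continuous in $\nu$ as well, because minimizers are uniformly bounded. The general case follows by approximation. For i.i.d.\ weights the empirical measure of types converges almost surely to $\nu_0$.

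\subsection*{A2. Proof of Lemma \ref{response}}

Interpolate linearly, with parameter $t$, between two pairs $(\pi,\lambda)$ whose difference is $(\delta\pi,\delta\lambda)$. Let $f$ be a bounded function of $m$ replicas. By Gaussian integration by parts, $\partial_t\E\av f$ is a finite combination of the terms
\begin{equation*}
\E\av{f\,\sigma^l\cdot\delta\pi(\alpha^l\wedge\alpha^{l'})\,\sigma^{l'}},\qquad\delta\lambda\,\E\av{f\,\sigma_1^l\sigma_2^l},\qquad l<l'\le m+2 .
\end{equation*}
Under $\E\av{\cdot}$ the array $(\alpha^l\wedge\alpha^{l'})$ has the law it has in the unweighted cascade, and it satisfies the Ghirlanda-Guerra identities \cite{CM,book}. For a Borel set $B\subset[0,1]$ these give
\begin{equation*}
\E\av{{\bf 1}_B(\alpha^1\wedge\alpha^2)\,|\delta\pi(\alpha^l\wedge\alpha^{l'})|}\le\int_B|\delta\pi|+|B|\,\|\delta\pi\|_1 .
\end{equation*}
Take $f=\sigma^1_i\sigma^2_j\,{\bf 1}_B(\alpha^1\wedge\alpha^2)$. This proves (a) for almost every $x$, and then for every $x$ by right-continuity. Differentiating twice gives
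\begin{equation}\label{second}
|\partial_t^2\Gamma_u(x)|+|\partial_t^2\,\E\av{\sigma_1\sigma_2}_u|\le C|u|^6\big(\|\delta\pi\|_\infty+|\delta\lambda|\big)^2 .
\end{equation}

For (c), interpolate from $(0,0)$, where all spins are independent and centred. By (\ref{second}),
\begin{equation*}
\Gamma_{u,ij}=t\,u_i^2u_j^2\,\pi_{ij}+O(|u|^6),\qquad\E\av{\sigma_1\sigma_2}_u=t\lambda u_1^2u_2^2+O(|u|^6).
\end{equation*}
Integrating $\partial_t\psi_u=-\frac12\int\pi\cdot\Gamma_u\,dx+\lambda\,\E\av{\sigma_1\sigma_2}_u$ gives (c).

For (b), multiply $p$ and $\lambda$ by $t$. At $t=0$ both quantities vanish, by symmetry under $\sigma_1\to-\sigma_1$. By (\ref{second}) it suffices to compute their first derivatives there. We do so for a single weight and a step path.

Join $0$ and the successive values of the path by segments, to form a curve $\pi(s)$ with $0\le s\le\bar s$. On each segment let $\zeta(s)$ be the position $x$ of the corresponding jump, with $\zeta=0$ on the initial segment. The cascade recursion \cite{book} is the equation
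\begin{equation}\label{pde}
\begin{aligned}
\partial_s\Psi&=-\tfrac12\,\dot\pi\cdot\big(\nabla^2\Psi+\zeta\,\nabla\Psi\nabla\Psi^T\big),\\
\Psi(\bar s,y)&=\log\int e^{\sigma\cdot y+(\lambda-p(\bar s))\sigma_1\sigma_2}\,dP_u .
\end{aligned}
\end{equation}
Here $\psi_u=\Psi(0,0)-\frac12\sum_ju_j^2a_j(1)$. Along the diffusion $dY=\zeta\dot\pi\nabla\Psi\,ds+\dot\pi^{1/2}dW$ we have
\begin{equation*}
\Gamma=\E\,\nabla\Psi\nabla\Psi^T,\qquad\dot\Gamma=\E\,\nabla^2\Psi\,\dot\pi\,\nabla^2\Psi .
\end{equation*}

At $t=0$ the solution is a sum $\Phi_1(s,y_1)+\Phi_2(s,y_2)$, and the two components of $Y$ are independent. Let $\mathcal L$ be the generator of $Y$. The variation $\delta\Psi=\partial_t\Psi|_{t=0}$ solves
\begin{equation*}
(\partial_s+\mathcal L)\,\delta\Psi=-\zeta\dot p\,\Phi_1'\Phi_2',\qquad\delta\Psi(\bar s,\cdot)=(\lambda-p(\bar s))\,\Phi_1'\Phi_2' .
\end{equation*}
Since $(\partial_s+\mathcal L)(\Phi_1'\Phi_2')=0$, the solution is $\delta\Psi=V(s)\,\Phi_1'\Phi_2'$, with
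\begin{equation*}
V(s)=\lambda-p(\bar s)+\int_s^{\bar s}\zeta\,dp=U(\zeta(s))-\zeta(s)p(s).
\end{equation*}
The off-diagonal entry of $\nabla^2\Psi\,\dot\pi\,\nabla^2\Psi$ vanishes identically at $t=0$, so the variation of the law of $Y$ does not contribute. By independence,
\begin{equation*}
\delta\dot\Gamma_{12}=\chi_1\chi_2\,\dot p+V(\chi_2\dot\gamma_1+\chi_1\dot\gamma_2)=\Lambda\dot p+V\dot\ell=\frac d{ds}(\Lambda p)+U\dot\ell .
\end{equation*}
We used $\dot\chi_j=-\zeta\dot\gamma_j$. This identity gives $\dot\Lambda=-\zeta\dot\ell$, and shows that the integral of $\chi_2\dot\gamma_1+\chi_1\dot\gamma_2$ is the function $\ell$ of (\ref{Ll}). Integrating in $s$ proves the first formula of (b). The second follows from
\begin{equation*}
\E\av{\sigma_1\sigma_2}_u=\Gamma_{12}(\bar s)+\E\,\partial_1\partial_2\Psi(\bar s,Y_{\bar s}),
\end{equation*}
because the last term has variation $\Lambda(1)(\lambda-p(1))$.

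Finally we integrate over $\rho$ and approximate a general path by step paths that sample its values. The formulas pass to the limit by (a), once we write $\int_{[0,x]}U\,d\ell=\ell(x)U(x)-\int_0^x\ell p\,dy$ and note that
\begin{equation*}
\Lambda(1)+\ell(1)=\int\Big(\beta_1\beta_2w^4-\int_0^1\gamma_1\gamma_2\,dx\Big)d\rho .
\end{equation*}

\subsection*{A3. Analyticity in the weight}

We use the fixed-point method for quadratic backward equations \cite{Tev,KP}. In (\ref{pde}) take $u=w(\sqrt{\beta_1},\sqrt{\beta_2})$ and shift the argument of the terminal function by a vector $h$. Write $\varphi_z$ and $\Psi^z$ for the terminal function and the solution, where $z=(w,h)$. Fix $z_0=(w_0,0)$ with $w_0>0$. We show that $\Psi^z(0,0)$ extends to a bounded holomorphic function near $z_0$, uniformly over bounded paths and bounded $\lambda$.

Put $y_j^*=w\sqrt{\beta_j}\,(y_j+h_j)$ and $b=(\lambda-p(1))\sqrt{\beta_1\beta_2}\,w^2$. Then
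\begin{equation*}
\varphi_z=\log\cosh y_1^*+\log\cosh y_2^*+\log\big(\cosh b+\sinh b\,\tanh y_1^*\tanh y_2^*\big).
\end{equation*}
For complex $z$ near $z_0$, the functions $\tanh y_j^*$ stay within $C|z-z_0|$ of their values at $z_0$, uniformly in real $y$. So $z\mapsto\varphi_z$ is holomorphic with values in Lipschitz functions, and $\varphi_z-\varphi_{z_0}$ has Lipschitz norm at most $C|z-z_0|$.

Take a step path, and let $Y$ be the diffusion for $z_0$. For real $z$, put $Z=\dot\pi^{1/2}\nabla(\Psi^z-\Psi^{z_0})(s,Y_s)$ and $X_z=(\varphi_z-\varphi_{z_0})(Y_{\bar s})$. It\^o's formula gives
\begin{equation}\label{bsde}
\Psi^z(0,0)-\Psi^{z_0}(0,0)+\int Z\cdot dW=X_z+\frac12\int\zeta\,Z\cdot Z\,ds .
\end{equation}
Thus $Z=Z_z+\mathcal B(Z,Z)$. Here $Z_z$ and $\mathcal B(Z,Z')$ are the integrands in the martingale representations of $X_z$ and of $\frac12\int\zeta\,Z\cdot Z'ds$. Both make sense for complex arguments.

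We use the norm $\|Z\|^2=\sup_s{\rm ess\,sup}\;\E[\int_s^{\bar s}|Z|^2\,|\,\mathcal F_s]$. The increments of $Y$ have bounded conditional second moments, so $\|Z_z\|\le C|z-z_0|$. The energy inequality $\E[(\int_s^{\bar s}|Z|^2)^2\,|\,\mathcal F_s]\le2\|Z\|^4$ gives
\begin{equation*}
\|\mathcal B(Z,Z')\|\le2^{-1/2}\|Z\|\,\|Z'\| .
\end{equation*}
When $\|Z_z\|\le1/4$, the equation is therefore a contraction on the ball $\|Z\|\le1/2$, and its fixed point is holomorphic in $z$.

For real $z$ the true $Z$ lies in this ball. Indeed, $\partial_z\Psi^z(s,y)$ is the mean of the Lipschitz function $\partial_z\varphi_z$ at the endpoint of the diffusion for $z$ started from $(s,y)$. The Hessian $\nabla^2\Psi^z$ is bounded, so that endpoint is uniformly Lipschitz in $y$ by Gronwall's lemma. Hence $|\nabla\Psi^z-\nabla\Psi^{z_0}|\le C|z-z_0|$.

Taking expectations in (\ref{bsde}) now gives the required extension. All constants depend only on $w_0$, the temperatures, and the bounds on $\pi$ and $\lambda$. By Montel's theorem the extension exists for every bounded path, and it is preserved by averages over paths. At $h=0$ this proves the analyticity used in Lemma \ref{rigid}. Taking $\pi=\pi^0$, $\lambda=0$ and two derivatives in $h_j$ proves that $\chi_j(0,w)$ is analytic, as used in Lemma \ref{epspos}.

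\end{document}
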